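\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Eo}{\mathcal{E}_0}
\newcommand{\sreg}{\sigma_{\mathrm{reg}}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{def*}{Definition}

\title{Energy of the transition between planar and wrinkled regions\\ in a stretched elastic film: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider Bella's model of a thin elastic film which is planar in one half and wrinkled in the other. His theorem identifies the first-order term, in the thickness, of the minimal energy with the infimum of a family of scalar constrained problems. We give a short and elementary proof. Both bounds follow from one approximation lemma, and no information about minimizers of the scalar problems is needed.
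\end{abstract}

\section{Introduction}

A thin elastic sheet avoids compression by wrinkling. In variational terms, a non-convex membrane energy favors oscillations, and a small bending term selects their length scale. Since the work of Kohn and M\"uller~\cite{KM} on twin branching, it has been common to study such problems through the dependence of the minimal energy on the small parameter, here the thickness $h$.

A standard example is the radially stretched annulus~\cite{DSVAC}, which wrinkles only near its inner edge. Bella and Kohn~\cite{BK} proved that its minimal energy exceeds the relaxed value $\Eo$ by an amount of order $h$. To go beyond the scaling law, Bella~\cite{B} introduced an energy $E_h$ modelling a neighborhood of the curve where the wrinkles end. He proved that
\begin{equation}\label{intro}
 \lim_{h\to0}\frac{\min E_h-\Eo}{h}=\sigma\in(0,\infty),
\end{equation}
where $\sigma$ is the infimum of a quadratic functional $\cS$ over periodic scalar profiles with prescribed excess arclength.

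The main obstacle is that $\cS$ controls fewer derivatives than $E_h$ contains. In~\cite{B} it is overcome by a regularity theory for minimizers of $\cS$, which involves a measure-valued Lagrange multiplier, Riccati equations for the Fourier modes, a bound on the gaps between active frequencies, and exponential decay of the high modes. A separate construction gives the lower bound. Later, Bella and Marziani~\cite{BM} proved that $(E_h-\Eo)/h$ $\Gamma$-converges to a convex functional on measures, and Marziani~\cite{M} carried this over to the annulus. They use Reshetnyak's theorem for the lower bound. For the upper bound they discretize and mollify a given measure, with several parameters tuned to $h$.

In this paper we prove~\eqref{intro} directly. We show that a profile which almost satisfies the constraint can be replaced, at almost no cost, by a smooth one which satisfies it exactly and equals an explicit cascade of wrinkles near the transition line (Lemma~\ref{lm:approx}). This gives the lower bound. It also reduces the upper bound to the case of one \emph{fixed} smooth profile, for which crude pointwise estimates are enough. We do not recover the regularity of minimizers~\cite[Theorem~2]{B} or the $\Gamma$-convergence; our point is that~\eqref{intro} needs neither.

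Several ingredients come from~\cite{B}: the decomposition of the energy and the use of Jensen's inequality, the in-plane displacement attached to an odd profile, the cascade and its use to supply missing arclength, and the shifted averaging of squared Fourier amplitudes. Averaging of squares was used for the upper bound in~\cite{BM}. What we add is the reduction of both bounds to one lemma, and two devices which make its proof short. First, we enforce the boundary condition by lowering each amplitude by a constant, which costs no energy. Second, we restore the constraint by adding a multiple of an \emph{antiperiodic} cascade, which is automatically orthogonal to the rest of the profile. No result of~\cite{B,BM,M} is used without proof.

We state the theorem in Section~\ref{sect:setting} and rewrite the energy in Section~\ref{sect:rescaling}. Sections~\ref{sect:ub} and~\ref{sect:lb} contain the upper and the lower bound. The approximation lemma is proved in Section~\ref{sect:scalar}.

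\medskip\noindent
{\bf Notation:} All functions of $(x,y)$ are periodic in $y$, and their Sobolev regularity refers to one period cell. We write $\av{f}(x)$ for the mean of $f(x,\cdot)$ over a period, and $\|f\|^2:=\int_{-1}^1\av{|f|^2}\ud x$. Neither depends on which period is used. Functions given only for $x\ge0$ are extended by zero to $x<0$. We set $x_+:=\max(x,0)$ and $\mathbb{N}:=\{1,2,\dots\}$. Constants $C$ are universal, except in Section~\ref{sect:ub}.

\section{Setting and the main result}\label{sect:setting}

Let $W=(W_1,W_2)\in H^1$ and $U\in H^2$ be the in-plane and the out-of-plane displacement. They are defined on $(-1,1)\times\R$ and are $2$-periodic in $y$. With $e(W)$ the symmetric gradient, their F\"oppl--von K\'arm\'an energy is
\begin{multline*}
 E_h(W,U):=\frac12\int_{-1}^1\int_{-1}^1\Big|e(W)+\frac12\nabla U\otimes\nabla U-x\,e_2\otimes e_2\Big|^2+h^2|\nabla^2U|^2\ud x\ud y\\
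 -\int_{-1}^1 \big(W_1(1,y)-W_1(-1,y)\big)\ud y .
\end{multline*}
By a \emph{profile} we mean a function $v\in H^1$ on $(-1,1)\times\R$, of any period in $y$, with $v_{,yy}\in L^2$. Its scalar energy and its excess arclength are
\[
 \cS(v):=\|v_{,x}\|^2+\|v_{,yy}\|^2,\qquad m_v(x):=\tfrac12\av{v_{,y}^2}(x).
\]
For $L>0$ let
\[
 \A_L:=\big\{u \text{ a $2L$-periodic profile}:\ u=0 \text{ for } x\le0,\ \ m_u(x)=x \text{ for a.e. } x\in(0,1)\big\}.
\]
These are exactly the zero extensions of the finite-energy functions on $[0,1]\times\R$ with period $2L$, $u(0,\cdot)=0$ and $\av{u_{,y}^2}=2x$.

\begin{theorem}[{Bella \cite[Theorem 1]{B}}]\label{thm}
Let $\Eo:=-5/3$, $\sigma_L:=\inf_{\A_L}\cS$ and $\sigma:=\inf_{L>0}\sigma_L$. Then $0<\sigma<\infty$ and
\[
 \lim_{h\to0}\frac{\min_{(W,U)}E_h(W,U)-\Eo}{h}=\sigma .
\]
\end{theorem}

We will compare both sides with the infimum of $\cS$ over a smaller class.

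\begin{def*}
A profile $u$ is \emph{regular} if it belongs to some $\A_L$, is odd in $y$, is smooth on $(0,1]\times\R$, and for some constant $K$ satisfies there
\begin{equation}\label{reg}
 |\partial_x^i\partial_y^j u|\le K x^{1-i-j/2},\qquad i,j\in\{0,1,2\}.
\end{equation}
We denote by $\sreg$ the infimum of $\cS$ over all regular profiles.
\end{def*}

Clearly $\sigma\le\sreg$. Note that the definition puts no bound on $L$ or $K$.

\section{Rescaling and some preliminaries}\label{sect:rescaling}

The load term in $E_h$ equals $-2\int_{-1}^1\av{W_{1,x}}\ud x$. Completing the square and using $\Eo=-2+\frac13$, we get
\begin{equation}\label{excess}
\begin{aligned}
 E_h(W,U)-\Eo={}&\big\|W_{1,x}+\tfrac12U_{,x}^2-1\big\|^2+\tfrac12\big\|W_{1,y}+W_{2,x}+U_{,x}U_{,y}\big\|^2\\
 &+\Big(\big\|W_{2,y}+\tfrac12U_{,y}^2-x\big\|^2-\tfrac13\Big)+\|U_{,x}\|^2+h^2\|\nabla^2U\|^2 .
\end{aligned}
\end{equation}
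The rescaled function $v(x,y):=h^{-1/2}U(x,h^{1/2}y)$ is a profile of period $2h^{-1/2}$, and
\begin{equation}\label{rescale}
 m_v=\tfrac12\av{U_{,y}^2},\qquad h\,\cS(v)=\|U_{,x}\|^2+h^2\|U_{,yy}\|^2 .
\end{equation}
So $\cS$ comes from the last two terms of~\eqref{excess}, while the third term will produce the constraint.

\begin{remark}\rm
The minimum of $E_h$ is attained. Take a minimizing sequence with mean zero. By~\eqref{excess}, $\av{U_{,y}}=0$ and Poincar\'e's inequality, $U$ is bounded in $H^2$, so along a subsequence $\nabla U$ converges in $L^4$. Then~\eqref{excess} bounds $e(W)$ in $L^2$. The only periodic infinitesimal rigid motions are constants, so Korn's inequality bounds $W$ in $H^1$. Each term of~\eqref{excess} is lower semicontinuous along a weakly convergent subsequence.
\end{remark}

For a $2L$-periodic profile $v$ we define the \emph{amplitudes} $a_k:=|\av{v e^{-iky}}|$, $k\in\frac{\pi}{L}\mathbb{N}$. They belong to $H^1(-1,1)$, so we take them continuous, and $|a_k'|\le|\av{v_{,x}e^{-iky}}|$. For any family $a=(a_k)$ of real $H^1$ functions put
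\[
 M_a(x):=\sum_k k^2a_k^2(x),\qquad Q(a):=2\sum_k\int_{-1}^1 (a_k')^2+k^4a_k^2\ud x .
\]
By Parseval's identity, the amplitudes of $v$ satisfy
\begin{equation}\label{parseval}
 M_a=m_v\ \text{ a.e.},\qquad Q(a)\le\cS(v).
\end{equation}
Conversely, a finite sum $v=2\sum_k a_k(x)\sin(ky)$ has $m_v=M_a$ and $\cS(v)=Q(a)$.

If $u\in\A_L$, its amplitudes vanish at $0$. Hence for a.e.\ $x\in(0,1)$
\[
 2x=2M_a(x)=2\sum_k\int_0^x2k^2a_ka_k'\le Q(a)\le\cS(u),
\]
and so $\sigma\ge2$. The next lemma, a variant of the cascade in~\cite[Section~6.1]{B}, shows that $\sreg<\infty$ (take $g=1$).

\begin{lemma}[Antiperiodic cascade]\label{lm:cascade}
For every $L\ge1$ there is a regular profile $z\in\A_{2L}$ such that $z(x,y+2L)=-z(x,y)$ and, for all $g=g(x)$ in $C^1([0,1])$,
\begin{equation}\label{gz}
 \cS(gz)\le C\int_0^1 g^2+(xg')^2\ud x .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(-1,1)$ with $\sum_{n\in\mathbb{Z}}\chi^2(n+t)=1$ for all $t$. (Divide a bump function $\psi$, positive on $[-\frac12,\frac12]$, by $(\sum_n\psi^2(n+\cdot))^{1/2}$.) Since $L\ge1$, there is an odd multiple $\kappa$ of $\pi/(2L)$ in $[1,1+\pi]$. For $0<x\le1$ set
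\[
 z(x,y):=2\sqrt{x}\,\sum_{n\ge0}\chi(n+\log_9x)\,\frac{\sin(k_ny)}{k_n},\qquad k_n:=3^n\kappa .
\]
The $k_n$ are distinct odd multiples of $\pi/(2L)$, and $\chi(n+\log_9x)=0$ for $n<0$. Thus $z$ is odd and antiperiodic, and $m_z=x\sum_n\chi^2(n+\log_9x)=x$. At each $x$ at most two terms are present, and for them $\frac13\le k_n\sqrt x\le3(1+\pi)$. This gives~\eqref{reg} with a universal $K$. In particular $|(gz)_{,x}|\le K(|g|+|xg'|)$ and $|(gz)_{,yy}|\le K|g|$, which implies~\eqref{gz}.
\end{proof}

\section{Upper bound}\label{sect:ub}

In this section we show that
\begin{equation}\label{ub}
 \limsup_{h\to0}\frac{\min E_h-\Eo}{h}\le\sreg .
\end{equation}
Fix a regular profile $u\in\A_L$. Here the constants $C$ may depend on $u$ and $L$, but not on $h\in(0,1)$.

\subsection{The test deformation and its periodicity}

Let $\delta:=h^{1/2}$, and let $\lambda$ be the smallest integer multiple of $L$ with $\lambda\ge h^{-1/2}$. Then $\lambda^2h\ge1$, and $\lambda^2h\to1$ as $h\to0$. Fix a smooth $\varphi:\R\to[0,1]$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Following~\cite[Section~4.1]{B}, we define
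\[
 v:=\varphi(x/\delta)\,u,\qquad
 q:=\int_0^y\big(m_v-\tfrac12v_{,y}^2\big)\ud y',\qquad
 p:=-\int_0^y\big(q_{,x}+v_{,x}v_{,y}\big)\ud y' .
\]
These functions are smooth and vanish for $x\le\delta/2$. The integrand of $q$ is even in $y$ and has mean zero, so $q$ is odd and $2L$-periodic. The integrand of $p$ is then odd and $2L$-periodic, so it has mean zero and $p$ is $2L$-periodic too. Since $\lambda/L\in\mathbb{N}$, the deformation
\[
 W_1:=x+\lambda^{-2}p(x,\lambda y),\qquad W_2:=\lambda^{-1}q(x,\lambda y),\qquad U:=\lambda^{-1}v(x,\lambda y)
\]
is $2$-periodic in $y$.

\subsection{Estimating the energy}

By the choice of $p$, the second term of~\eqref{excess} vanishes. The other terms give
\begin{equation}\label{test}
\begin{aligned}
 E_h(W,U)-\Eo={}&\lambda^{-2}\|v_{,x}\|^2+\lambda^2h^2\|v_{,yy}\|^2+\int_0^1(m_v-x)^2\ud x\\
 &+\lambda^{-4}\big\|p_{,x}+\tfrac12v_{,x}^2\big\|^2+2h^2\|v_{,xy}\|^2+\lambda^{-2}h^2\|v_{,xx}\|^2 .
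\end{aligned}
\end{equation}
Since $|\partial_x^i[\varphi(x/\delta)]|\le Cx^{-i}$ for $i\le2$, the function $v$ satisfies~\eqref{reg} with a constant independent of $h$. In particular $v_{,x}$ and $v_{,yy}$ are bounded. As $v=u$ for $x\ge\delta$, we get $\cS(v)\le\cS(u)+C\delta$. Also $m_v=\varphi^2(x/\delta)x$ and $\lambda^{-2}\le\lambda^2h^2$. So the first line of~\eqref{test} is at most $\lambda^2h^2(\cS(u)+C\delta)+\delta^3$.

For the second line, \eqref{reg} and the product rule give
\[
 |(v_{,y}^2)_{,xx}|+|(v_{,x}v_{,y})_{,x}|+v_{,x}^2+|v_{,xy}|+|v_{,xx}|\le C/x,\qquad 0<x\le1 .
\]
Averaging in $y$ gives $|m_v''|\le C/x$. Integrating in $y$ over at most one period, we get first $|q_{,xx}|\le C/x$ and then $|p_{,x}|\le C/x$. As $\lambda^{-2}\le h<1$, the second line is at most $Ch^2\int_{\delta/2}^1x^{-2}\ud x\le Ch^2/\delta$. With $\delta=h^{1/2}$ we conclude that
\[
 \frac{E_h(W,U)-\Eo}{h}\le\lambda^2h\,\big(\cS(u)+Ch^{1/2}\big)+Ch^{1/2}\longrightarrow\cS(u).
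\]
Taking the infimum over regular $u$ proves~\eqref{ub}.

\section{Lower bound}\label{sect:lb}

The rest of Theorem~\ref{thm} follows from the next lemma, whose proof is given in Section~\ref{sect:scalar}.

\begin{lemma}[Approximation by regular profiles]\label{lm:approx}
Let $v_n$ be profiles, of arbitrary periods, such that $m_{v_n}\to x_+$ in $L^2(-1,1)$. Then
\[
 \sreg\le\liminf_{n\to\infty}\cS(v_n).
\]
\end{lemma}

For a constant sequence $v_n=u\in\A_L$ the lemma says that $\sreg\le\cS(u)$. Together with Section~\ref{sect:rescaling} this shows
\begin{equation}\label{equal}
 2\le\sigma=\sreg<\infty .
\end{equation}

Now let $(W,U)$ minimize $E_h$, and let $v_h$ be the rescaled profile from~\eqref{rescale}. Since $\av{W_{2,y}}=0$, Jensen's inequality gives
\[
 \big\|W_{2,y}+\tfrac12U_{,y}^2-x\big\|^2\ge\int_{-1}^1(m_{v_h}-x)^2\ud x\ge\frac13+\int_{-1}^1(m_{v_h}-x_+)^2\ud x ,
\]
where we used that $(m-x)^2\ge m^2+x^2$ if $x\le0\le m$. By~\eqref{excess} and~\eqref{rescale},
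\[
 \frac{\min E_h-\Eo}{h}\ge\cS(v_h)+\frac1h\int_{-1}^1(m_{v_h}-x_+)^2\ud x .
\]
By~\eqref{ub} the left-hand side stays bounded as $h\to0$, so $m_{v_h}\to x_+$ in $L^2(-1,1)$. Lemma~\ref{lm:approx} applies along every sequence $h_n\to0$ and yields
\[
 \liminf_{h\to0}\frac{\min E_h-\Eo}{h}\ge\sreg .
\]
Combined with~\eqref{ub} and~\eqref{equal}, this proves Theorem~\ref{thm}.\qed

\section{The scalar problem (proof of Lemma~\ref{lm:approx})}\label{sect:scalar}

Let $2L_n$ be a period of $v_n$. Passing to a multiple, we may assume $L_n\ge1$. We fix $\eta\in(0,\frac13)$ until the last line of the proof, and all limits before that are as $n\to\infty$. Let $a=(a_k)$ be the amplitudes of $v_n$. We omit the index $n$ from $a$ and from the families $b,c$ built from it. By~\eqref{parseval}, $Q(a)\le\cS(v_n)$ and $M_a\to x_+$ in $L^2(-1,1)$.

\medskip
{\bf Step 1: Lowering the amplitudes.} Since $M_a\to0$ in $L^2(-\eta,0)$, there are points $x_n\in(-\eta,0)$ with $M_a(x_n)\to0$. Define
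\[
 b_k(x):=\begin{cases}0,& x\le x_n,\\ \big(a_k(x)-a_k(x_n)\big)_+,& x>x_n.\end{cases}
\]
Then $b_k\in H^1(-1,1)$, $0\le b_k\le a_k$ and $|b_k'|\le|a_k'|$. Hence $Q(b)\le Q(a)$ and $0\le M_b\le M_a$, and in particular $M_b\to0$ in $L^2(-1,0)$. On $(0,1)$ we have $a_k^2-b_k^2\le2a_k(x_n)a_k$, so by the Cauchy--Schwarz inequality
\[
 0\le M_a-M_b\le2M_a(x_n)^{1/2}M_a^{1/2}\longrightarrow0\quad\text{in }L^2(0,1).
\]
Therefore
\begin{equation}\label{step1}
 Q(b)\le\cS(v_n),\qquad M_b\to x_+\ \text{ in }L^2(-1,1).
\end{equation}
For each $n$ the series defining $M_b$ converges in $L^2$, by dominated convergence. So we can replace all but finitely many $b_k$ by zero (their number depends on $n$) and keep~\eqref{step1}.

\medskip
{\bf Step 2: Averaging the squares.} Consider the shifted moving average
\[
 Tf(x):=\frac1\eta\int_{2\eta}^{3\eta}f(x-t)\ud t,\qquad x\in[0,1].
\]
Since $(Tf)'(x)=\eta^{-1}(f(x-2\eta)-f(x-3\eta))$, the operator $T$ is bounded from $L^2(-1,1)$ to $H^1(0,1)$. Also $\int_0^1Tf\le\int_{-1}^1f$ for $f\ge0$.

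Set $c_k:=(T(b_k^2))^{1/2}$. This function vanishes on $[0,\eta]$, because $b_k=0$ on $[-1,-\eta]$. For $\epsilon>0$, the Cauchy--Schwarz inequality gives
\[
 \Big|\frac{\mathrm{d}}{\mathrm{d}x}\sqrt{\epsilon+T(b_k^2)}\Big|^2=\frac{\big(T(b_kb_k')\big)^2}{\epsilon+T(b_k^2)}\le T\big((b_k')^2\big).
\]
(This is the classical convexity inequality for gradients, cf.~\cite[Theorem~7.8]{LL}.) Letting $\epsilon\to0$, we find $c_k\in H^1$ and $Q(c)\le Q(b)$. Moreover, $M_c=TM_b\to T(x_+)$ in $H^1(0,1)$ by~\eqref{step1}.

Next we approximate each of the finitely many non-zero $c_k$ in $H^1(0,1)$ by a smooth function $\tilde c_k$ which also vanishes on $[0,\eta]$. As $H^1(0,1)$ is a Banach algebra, we can arrange that $Q(c)$, and $M_c$ in the $H^1$ norm, change by at most $1/n$. The profile $\tilde v_n:=2\sum_k\tilde c_k(x)\sin(ky)$ is then smooth, odd and $2L_n$-periodic in $y$, vanishes for $x\le\eta$, and satisfies
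\begin{equation}\label{step2}
 \cS(\tilde v_n)\le\cS(v_n)+\frac1n,\qquad m_{\tilde v_n}\to T(x_+)\ \text{ in }H^1(0,1).
\end{equation}

\medskip
{\bf Step 3: Restoring the constraint.} In the limit, the missing fraction of the excess arclength at $x\in(0,1]$ is
\[
 g^2(x):=1-\frac{T(x_+)(x)}{x}=\frac1\eta\int_{2\eta}^{3\eta}\min\Big(1,\frac tx\Big)\ud t,\qquad g>0 .
\]
For $t\in[2\eta,3\eta]$, the function $f(x)=\min(1,t/x)$ satisfies $2\eta\le f\le\min(1,3\eta/x)$ and $|xf'|\le f$. These bounds pass to the average $g^2$. In particular $|xg'|\le g/2$, and
\begin{equation}\label{gsmall}
 \int_0^1g^2+(xg')^2\ud x\le\frac54\int_0^1\min\Big(1,\frac{3\eta}x\Big)\ud x\le C\eta|\ln\eta| .
\end{equation}
The functions $1-m_{\tilde v_n}/x$ and $g^2$ all equal $1$ for $x\le\eta$. So~\eqref{step2} implies $1-m_{\tilde v_n}/x\to g^2$ in $H^1(0,1)$, and hence uniformly. Since $g^2\ge2\eta$, for large $n$ the function
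\[
 g_n:=\big(1-m_{\tilde v_n}/x\big)^{1/2}
\]
is well defined and smooth on $[0,1]$, and $g_n\to g$ in $H^1(0,1)$.

Let $z_n$ be the cascade of Lemma~\ref{lm:cascade} for $L=L_n$, and set
\[
 u_n:=\tilde v_n+g_nz_n .
\]
The shift $y\mapsto y+2L_n$ preserves $\tilde v_n$ and changes the sign of $g_nz_n$. So the product of any derivative of $\tilde v_n$ with any derivative of $g_nz_n$ has mean zero in $y$, and
\[
 m_{u_n}=m_{\tilde v_n}+g_n^2\,x=x\ \text{ on }(0,1],\qquad \cS(u_n)=\cS(\tilde v_n)+\cS(g_nz_n).
\]
Thus $u_n\in\A_{2L_n}$. It is odd in $y$, smooth on $(0,1]\times\R$, and equal to $z_n$ for $x\le\eta$. Hence it satisfies~\eqref{reg} with some constant $K_n$, and it is a regular profile. By~\eqref{gz}, \eqref{step2} and~\eqref{gsmall},
\[
 \sreg\le\liminf_{n\to\infty}\cS(u_n)\le\liminf_{n\to\infty}\cS(v_n)+C\eta|\ln\eta| .
\]
The constant $C$ is universal, so the lemma follows by letting $\eta\to0$.\qed

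\end{document}
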